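\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\BB}{\mathrm{B}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
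\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Classifying spaces and homotopy limits over higher groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quillen's Theorem B and its extension to bicategories tell when a categorical limit over a cospan models the homotopy limit of the classifying spaces. We study the same question for limits over higher groups. We prove that, in $p$-profinite homotopy theory, maps out of a connected $p$-finite space commute with the classifying space construction. This holds for every $(\infty,n)$-category with finitely many cells up to equivalence, split idempotents, and top-dimensional mapping spaces of finite type. We deduce a Sullivan conjecture for higher groups acting on higher categories, and we determine the $\pi$-finite shapes for which it holds. The results are applied to compact monoids and to actions of crossed modules on bicategories.
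\end{abstract}

\maketitle

\section{Introduction and summary}

If a topological group $G$ acts on a space $X$, its \emph{homotopy fixed point space} is the space of equivariant maps $\mathrm EG\to X$. It is the homotopy limit $X^{hK}$ of a diagram indexed by the space $K=\BB G$, and for the trivial action it is the mapping space $\Map(K,X)$. If $K$ indexes instead a diagram of categories, or of higher categories, then its limit $\C^{hK}$ is the category of coherently fixed objects. There is a canonical map
\begin{equation}\label{can}
\BB(\C^{hK})\longrightarrow(\BB\C)^{hK}.
\end{equation}
Thomason's \emph{homotopy limit problem} \cite{Th} asks when such a map becomes an equivalence after completion.

For limits over a cospan $\A\to\B\leftarrow\A'$, the corresponding question is well understood. Barwick and Kan \cite{BaK} showed that the comma category models the homotopy pullback under the hypothesis of Quillen's Theorem B. Cegarra, Heredia, and Remedios \cite{CHR} proved this for bicategories, with applications to monoidal categories and crossed modules. Their paper is our starting point. Theorem B is now also available for strict and weak $\omega$-categories, by Ara \cite{Ara} and by Gepner and Heine \cite{GHe}, and Dotto \cite{Do} treated other finite directed shapes. All these homotopy limits are finite. The limit in \eqref{can} is not, and the methods of Theorem B do not apply to it.

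The classical positive results on \eqref{can} concern a finite $p$-group $G$ and completion at $p$. When $\C$ is a finite poset, the statement is the generalized Sullivan conjecture, proved by Miller, Carlsson, and Lannes \cite{Mi,Ca,La}. When $\C$ is a compact Lie group with trivial action, it is the theorem of Dwyer and Zabrodsky \cite{DZ}. Broto, Levi, and Oliver \cite{BLO} obtained a description of the same kind for linking systems. In these cases every endomorphism is invertible, and $\BB\C$ is a \emph{finite} homotopy colimit of classifying spaces of groups. Once there are non-invertible endomorphisms or higher cells, the colimit defining $\BB\C$ is infinite. The spaces obtained are varied: finite monoids alone realize all simply connected finite complexes, by Ben-Bassat \cite{BB}. For a different functor, chromatically localized algebraic $K$-theory, descent along $p$-groups and along higher $p$-groups was proved in \cite{CMNN,BCSY}. We make no claim about $K$-theory spectra.

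In the preparatory Section \ref{prep} we fix the terminology. Briefly, a space is \emph{$\pi$-finite} if it has finitely many components and finitely many nonzero homotopy groups, all finite. It is \emph{$p$-finite} if these groups are $p$-groups. An $(\infty,n)$-category is \emph{of finite type} if it has finitely many cells up to equivalence in each dimension below $n$ and its mapping spaces of $n$-cells have finite mod $p$ cohomology in each degree. It is \emph{$\pi$-finite} if those spaces are $\pi$-finite, and \emph{Karoubian} if idempotent cells split. We write $\widehat X$ for the $p$-profinite completion of a space. The main results are proved in Section \ref{main} (see Theorem \ref{mainthm} and Corollary \ref{arbitrary}).

\smallskip
$\bullet$ \emph{Let $K$ be a connected $p$-finite space, and let $\C$ be a Karoubian $(\infty,n)$-category of finite type, with nerve $\bk\mapsto\C_\bk$. Then}
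\[
\colim_\bk\,\Map(K,\widehat{\C_\bk})\;\simeq\;\Map(K,\widehat{\BB\C}).
\]

$\bullet$ \emph{For a connected $\pi$-finite space $K$, the following properties are equivalent:}

\emph{- $K$ is $p$-finite.}

\emph{- For every $n$ and every $K$-indexed diagram $\C$ of $\pi$-finite Karoubian $(\infty,n)$-categories, the canonical map $\BB(\C^{hK})^\wedge\to(\widehat{\BB\C})^{hK}$ is an equivalence.}

\smallskip
$\bullet$ \emph{For an arbitrary diagram $\C$ of small $(\infty,n)$-categories indexed by a connected $p$-finite space $K$, one has $(\widehat{\BB\C})^{hK}\simeq\lim_\alpha\BB(\C_\alpha^{hK})^\wedge$, where $\{\C_\alpha\}$ is the profinite completion of the diagram.}

\smallskip
The first statement puts no condition on the homotopy groups of the mapping spaces, so it applies to topological monoids. In Section \ref{monoids} we use it to extend the theorem of Lannes and of Dwyer and Zabrodsky from groups to monoids, for elementary abelian sources (see Theorem \ref{compact}).

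\smallskip
$\bullet$ \emph{Let $M$ be a compact semialgebraic monoid of real matrices and $E$ an elementary abelian $p$-group. Then $\Map(\BB E,(\BB M)^\wedge_p)$ is the $p$-completed classifying space of an explicit topological category of representations of $E$ in the subgroups of $M$.}

\smallskip
Crossed modules model $2$-types, so the second statement describes their actions on bicategories. This is done in Section \ref{crossed} (see Theorem \ref{cm}), where we also combine it with the main theorem of \cite{CHR}.

\smallskip
$\bullet$ \emph{Let a crossed module whose homotopy groups are finite $p$-groups act on a finite Karoubian bicategory with mod $p$ acyclic classifying space. Then the bicategory of homotopy fixed points also has mod $p$ acyclic classifying space. In particular, it is not empty.}

\smallskip
The deep external input is the exactness of Lannes' functor $T$ \cite{La}, in the profinite form due to Morel \cite{Mo} and Lurie \cite{LuS}. It shows that $\Map(K,-)$ preserves finite colimits. What we add is the passage to infinite bar constructions. We measure the failure of the comparison by a cochain complex which always vanishes in negative degrees. We then show that if it vanishes up to degree $d$ for all modules over a given category, it vanishes up to degree $d+1$. The argument removes one object at a time and filters by powers of an ideal, two devices familiar from finite-dimensional algebras. Three auxiliary proofs are postponed to the Appendix, Section \ref{appendix}.

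\section{Preparation: The constructions involved}\label{prep}

We use the language of $\infty$-categories \cite{HTT,HA}, so all limits and colimits are homotopy invariant. A prime $p$ is fixed, and $C^*$ and $H^*$ denote cochains and cohomology with coefficients in $\F_p$. A space $X$ is \emph{of finite type} if every $H^i(X)$ is finite.

\subsection{Profinite spaces.}
Let $\PP$ be the $\infty$-category of pro-objects $W=\{W_\alpha\}$ in $p$-finite spaces, and put $C^*W=\colim C^*W_\alpha$. We use the following standard facts \cite{La,Mo,DAG}.

\begin{itemize}
\item[(P1)] $\PP$ has all limits and colimits. The functor $W\mapsto\lim W_\alpha$ has a left adjoint $X\mapsto\widehat X=X^\wedge$, and $C^*\widehat X\simeq C^*X$. If $X$ is of finite type, then $\lim\widehat X$ is the Bousfield--Kan completion $X^\wedge_p$.
\item[(P2)] $C^*$ detects equivalences in $\PP$. It turns colimits into limits, and cofiltered limits into filtered colimits. As a functor to $E_\infty$-algebras, it turns finite limits into finite colimits.
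\item[(P3)] For $K$ $p$-finite, the cotensor $\Map(K,W)$ in $\PP$ is $\{\Map(K,W_\alpha)\}$. For an elementary abelian $p$-group $E$, evaluation induces an isomorphism $T_EH^*W\cong H^*\Map(\BB E,W)$. Lannes' functor $T_E$ on unstable modules is exact and commutes with suspension.
\end{itemize}

A map in $\PP$ is \emph{$d$-connected}, for $-1\le d\le\infty$, if its relative cohomology vanishes in degrees $\le d$. Equivalently, it is bijective on $H^i$ for $i<d$ and injective on $H^d$.

\begin{lemma}\label{basechange}
Let $Z\to Y$ be a map of $p$-finite spaces, $X$ a space, and $\widehat X\to W$ a $d$-connected map over $Y$. Then $(X\times_YZ)^\wedge\to W\times_YZ$ is $d$-connected. In particular, $(X\times_YZ)^\wedge\simeq\widehat X\times_YZ$.
\end{lemma}

\begin{proof}
Represent the map by compatible maps $X\to W_\alpha$ over $Y$. On each component of $Y$, a local system $\mathcal L$ of finite $\F_p$-vector spaces has a finite filtration with constant quotients, because the fundamental group is a $p$-group. Hence $\colim H^i(W_\alpha,X;\mathcal L)=0$ for $i\le d$. Take for $\mathcal L$ the cohomology of the fibres of $Z\to Y$, and use the relative Serre spectral sequence.
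\end{proof}

The next lemma is a case of a result in Lurie's lectures \cite{LuS}. A proof is included in the Appendix.

\begin{lemma}\label{exact}
For $K=K(\Z/p,m)$, $m\ge1$, the functor $\Map(K,-):\PP\to\PP$ preserves finite colimits.
\end{lemma}

\subsection{Some conventions on higher categories.}
From now on, \emph{$n$-category} means $(\infty,n)$-category, and a $0$-category is a space. An $n$-category $\C$ is an $n$-fold complete Segal space $\bk\mapsto\C_\bk$, or equivalently an $\infty$-category enriched in $(n-1)$-categories \cite{GH,Ha15}. For a single index $k$, we write $\C_k$ for the $(n-1)$-category of strings of $k$ composable $1$-cells. Thus $\C_0$ is the space of objects. The \emph{classifying space} is
\[
\BB\C=\colim_\bk\C_\bk=\colim_k\BB\C_k .
\]
Since this colimit is sifted, $\BB$ preserves fibre products over a space. The spaces $\BB\C(x,y)$ are the mapping spaces of an $\infty$-category, whose homotopy category we denote by $h\C$.

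For a space $K$, the cotensor $\C^K$ is given by $(\C^K)_\bk=\Map(K,\C_\bk)$. A $K$-indexed diagram $\C$ is the same as a \emph{total} $n$-category $\D\to K$. Its limit $\C^{hK}$ is the fibre of $\D^K\to K^K$ over the identity.

The following notions are defined by recursion on $n$, every space being Karoubian.
\begin{itemize}
\item[-] $\C$ is \emph{of finite type} (resp. \emph{$\pi$-finite}) if it has finitely many equivalence classes of objects and every $\C(x,y)$ is of finite type (resp. $\pi$-finite). In that case so is every space $\C_\bk$.
\item[-] $\C$ is \emph{Karoubian} if every $\C(x,y)$ is Karoubian, and every $1$-cell $e:x\to x$ with $ee\simeq e$ has a factorization $e\simeq sr$ with $rs\simeq1$.
\end{itemize}

\begin{lemma}\label{closure}
The $\pi$-finite Karoubian $n$-categories are closed under finite limits, and under limits and total $n$-categories of diagrams indexed by $\pi$-finite spaces.
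\end{lemma}

This is proved in the Appendix. For an object $x$ of a $\pi$-finite $n$-category, let $\ell(x)$ be the number of equivalence classes of $1$-cells $x\to x$. Part $(iii)$ below is in the spirit of Stong's rigidity theorem for finite $H$-spaces \cite{St}.

\begin{lemma}\label{rigid}
Let $\C$ be a $\pi$-finite Karoubian $n$-category.

$(i)$ Every $1$-cell $f:x\to x$ has a positive power of the form $sr$ with $rs\simeq1$.

$(ii)$ If $y$ is a retract of $x$, then $\ell(y)\le\ell(x)$. If equality holds, the retraction is an equivalence.

$(iii)$ If $\C$ is monoidal and all its objects are invertible, then $\C$ is a space.
\end{lemma}

\begin{proof}
$(i)$ Every element of a finite monoid has an idempotent power.

$(ii)$ If $rs\simeq1_y$, then $f\mapsto sfr$ is injective on equivalence classes. If it is also surjective, then $1_x\simeq sfr$ for some $f$, so $r$ is an equivalence.

$(iii)$ We use induction on $n$, the case $n=0$ being trivial. Every object $g$ has $\ell(g)=\ell(\one)$. By $(i)$ and $(ii)$, every $1$-cell $\one\to\one$ is therefore an equivalence. Given $\alpha:\one\to g$, choose $k\ge1$ with $g^{\otimes k}\simeq\one$. The equivalence $\alpha^{\otimes k}$ is a composite that begins with $\alpha$ and ends with $g^{\otimes(k-1)}\otimes\alpha$. So $\alpha$ has inverses on both sides. After translation, this shows that every $1$-cell is an equivalence. Each nonempty $\C(g,g')$ is then equivalent to $\C(\one,\one)$, which is a space by induction.
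\end{proof}

\subsection{The defect of a comparison map.}\label{defect}
In the rest of this section, $K=K(\Z/p,m)$ with $m\ge1$. Let $\T$ be the $\infty$-category of triples $X=(X^u,X^f,e)$, where $X^u$ and $X^f$ are spaces and $e$ is a map $K\times X^f\to X^u$. We call $X^u$ and $X^f$ the two \emph{levels} of $X$. Limits and colimits in $\T$ are computed levelwise, so colimits are stable under base change. A space $Y$ and an $n$-category $\C$ define objects
\[
\ul Y=(Y,Y^K),\qquad \bB\C=(\BB\C,\BB(\C^K)),
\]
with $e$ given by evaluation. If $X$ lies over $\ul Y$ and $Z\to Y$ is a map, we put $X_Z=X\times_{\ul Y}\ul Z$.

Each $X\in\T$ has a comparison map $\widehat{X^f}\to\Map(K,\widehat{X^u})$. Its \emph{defect} is the complex
\[
\delta(X)=\mathrm{fib}\big(C^*\Map(K,\widehat{X^u})\to C^*X^f\big).
\]
We say that $X$ is \emph{$d$-good} if $H^i\delta(X)=0$ for $i\le d$, and \emph{good} if $\delta(X)\simeq0$. Every object is $(-1)$-good. By Lemma \ref{exact}, $\delta$ turns finite colimits into finite limits. Hence $d$-good objects are closed under finite colimits.

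\begin{lemma}\label{descent}
$(i)$ If $X$ and $X'$ are $d$-good and levelwise of finite type, then $X\times X'$ is $d$-good.

$(ii)$ If $Z\to Y$ is a map of $p$-finite spaces and $X$ is a $d$-good object lying over $\ul Y$, then $X_Z$ is $d$-good.

$(iii)$ Let $X$ lie over $\ul Y$, where $Y$ is $\pi$-finite. If $X_Z$ is $d$-good for every map $Z\to Y$ with $Z$ $p$-finite, then $X$ is $d$-good. In particular, $\ul Y$ is good.
\end{lemma}

\begin{proof}
$(i)$ Completion preserves products of spaces of finite type. So the comparison map of $X\times X'$ induces on cohomology the tensor product of the maps for $X$ and $X'$.

$(ii)$ By Lemma \ref{basechange}, $\Map(K,\widehat{X_Z^u})\simeq\Map(K,\widehat{X^u})\times_{Y^K}Z^K$. Apply the same lemma again, to the map of $p$-finite spaces $Z^K\to Y^K$.

Part $(iii)$ is proved in the Appendix. Its last assertion follows because $\ul Z$ is good for $p$-finite $Z$, by (P3).
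\end{proof}

\subsection{Pointed spans.}
For $\pi$-finite spaces $Y$ and $Y'$, let $\M(Y,Y')$ be the $\infty$-category of pointed objects of $\T_{/\ul Y\times\ul Y'}$. At each level, an object $M$ is a family of pointed spaces $M(y,y')$, its \emph{fibres}. Composition of spans in $\T$ induces products
\[
\otimes:\M(Y,Y')\times\M(Y',Y'')\to\M(Y,Y''),
\]
given at each level by $(M\otimes N)(y,y'')=\colim_{y'}M(y,y')\wedge N(y',y'')$. These products are coherently associative and unital, and they preserve colimits in each variable. We may thus speak of algebras, modules, and relative tensor products, the last being realizations of bar constructions \cite[\S4.4]{HA}. A Segal object $X_\bullet$ of $\T$ with $X_0=\ul Y$ is an algebra in spans \cite{Ha21}. Adding a base point, it gives an algebra $(X_1)_+$ in $\M(Y,Y)$.

We only consider objects whose fibres, at both levels, are of finite type. This class is closed under finite colimits, $\otimes$, and realizations. Such an $M\in\M(Y,Y')$ is called \emph{$d$-good} if $M_W$ is a $d$-good object of $\T$ for every map $W\to Y\times Y'$ with $W$ $\pi$-finite. It is \emph{good} if this holds for all $d$.

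\begin{lemma}\label{calculus}
$(i)$ Let $M'\to M\to M''$ be a cofibre sequence. If $M'$ and $M''$ are $d$-good, then so is $M$. If $M'$ is $d$-good and $M$ is $(d+1)$-good, then $M''$ is $(d+1)$-good. The suspension $\Sigma M$ is $(d+1)$-good if and only if $M$ is $d$-good.

$(ii)$ If $M$ and $N$ are $d$-good, then so is $M\otimes N$.

$(iii)$ Let $\cdots\to M_1\to M_0$ be a tower. Suppose that, at both levels, the reduced homology of each tower of fibres is pro-zero in each degree. If all the cofibres $M_j/M_{j+1}$ are $d$-good, then so is $M_0$.
\end{lemma}

\begin{proof}
$(i)$ Since $\delta(\ul W)\simeq0$, the functor $M\mapsto\delta(M_W)$ turns cofibre sequences into fibre sequences.

$(ii)$ Given $W\to Y\times Y''$, put $W'=W\times Y'$. The object $(M\otimes N)_W$ is obtained by finite colimits from $\ul W$, $\ul W'$, $M_{W'}$, $N_{W'}$, and $M_{W'}\times_{\ul W'}N_{W'}$. Only the last of these needs attention. By Lemma \ref{descent}$(iii)$, it suffices to treat $M_Z\times_{\ul Z}N_Z$ for $Z\to W'$ with $Z$ $p$-finite. This is the base change of $M_Z\times N_Z$ along the diagonal $Z\to Z\times Z$, so Lemma \ref{descent}$(i)$ and $(ii)$ apply.

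$(iii)$ Fix $W$. The spaces $W$ and $W^K$ have finite skeleta, so their cohomology commutes with filtered colimits of local systems. By the Serre spectral sequence, $\colim_jH^*((M_j)_W)\cong H^*(\ul W)$ at both levels. By (P2), the completions of the two levels of $(M_j)_W$ have as limits the completions of $W$ and $W^K$. As $\Map(K,-)$ preserves limits, we get $\colim_j\delta((M_j)_W)\simeq\delta(\ul W)\simeq0$. Therefore
\[
\delta((M_0)_W)\simeq\colim_j\delta((M_0/M_j)_W),
\]
and each $M_0/M_j$ is $d$-good by $(i)$.
\end{proof}

\section{Inducing homotopy limits on classifying spaces}\label{main}

Our main result is the following.

\begin{theorem}\label{mainthm}
Let $K$ be a connected $\pi$-finite space, and let $n\ge0$.

$(i)$ Suppose that $K$ is $p$-finite. For every Karoubian $n$-category $\C$ of finite type, the canonical map
\[
\colim_\bk\,\Map(K,\widehat{\C_\bk})\longrightarrow\Map(K,\widehat{\BB\C})
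\]
is an equivalence in $\PP$.

$(ii)$ Suppose that $K$ is $p$-finite. For every $K$-indexed diagram $\C$ of $\pi$-finite Karoubian $n$-categories, the canonical map
\[
\BB(\C^{hK})^\wedge\longrightarrow(\widehat{\BB\C})^{hK}
\]
is an equivalence in $\PP$. Therefore $\BB(\C^{hK})^\wedge_p\simeq\big((\BB\C)^\wedge_p\big)^{hK}$ as spaces.

$(iii)$ If the conclusion of $(ii)$ holds for all $K$-indexed diagrams of $\pi$-finite spaces, then $K$ is $p$-finite.
\end{theorem}

Until further notice, $K=K(\Z/p,m)$, and $\C$ is a $\pi$-finite Karoubian $n$-category with $n\ge1$. Put $Y=\C_0$. The simplicial object $k\mapsto\bB\C_k$ is a Segal object of $\T$ with realization $\bB\C$. We write
\[
A=(\bB\C_1)_+\in\M(Y,Y)
\]
for the associated algebra. The key to the theorem is the next statement.

\begin{proposition}\label{key}
Suppose that $A$ is good. If $U\in\M(Z,Y)$ is a good right $A$-module and $V\in\M(Y,Z')$ is a good left $A$-module, then $U\otimes_AV$ is good.
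\end{proposition}

We prepare its proof with two lemmas. Suppose that $\C$ is not empty, and choose an object $x$ with $\ell(x)$ maximal. Write $Y=Y_x\sqcup Y'$, where $Y_x$ is the component of $x$, and let $\C'$ be the full subcategory on $Y'$. By Lemma \ref{rigid}$(ii)$, $x$ is not a retract in $\C$ of an object of $\C'$. Hence $\C'$ is Karoubian. It may still happen that $x$ is such a retract in $h\C$. The two lemmas concern the case in which it is not:
\begin{equation}\label{star}
\text{$x$ is not a retract in $h\C$ of any object of $\C'$.}
\end{equation}

\begin{lemma}\label{ideal}
Assume \eqref{star}.

$(i)$ There is a decomposition $\C_1=Y_x\sqcup\I$, where $Y_x$ is embedded by the identity $1$-cells. A composite with a factor in $\I$ lies in $\I$.

$(ii)$ There is an $N$ such that every composite of $N$ $1$-cells of $\I$ factors in $h\C$ through an object of $Y'$, and every composite of $N$ $1$-cells of $\I^K$ factors in $h(\C^K)$ through an object of $(Y')^K$.
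\end{lemma}

\begin{proof}
$(i)$ Let $\G\subseteq\C(x,x)$ be the union of the components that are invertible in $h\C$. If $f\in\G$, some power of $f$ splits through a retract $y$ of $x$. This power is invertible in $h\C$, so \eqref{star} gives $y\simeq x$. By Lemma \ref{rigid}$(ii)$, $f$ is an equivalence. Then Lemma \ref{rigid}$(iii)$ shows that $\G$ is a space, namely $\Aut(x)$. By completeness, the summand of $\C_1$ determined by $\G$ is $Y_x$. Let $\I$ be its complement.

Suppose that a composite $x\to y\to x$ is invertible in $h\C$. Then $y\simeq x$ by \eqref{star}, and both factors are units of the finite monoid $h\C(x,x)$. This proves the second assertion.

$(ii)$ We treat $\C^K$; the argument for $\C$ is the same. As $K$ is connected, $(\C^K)_1=Y_x^K\sqcup\I^K$. By Lemma \ref{closure}, $\C^K$ is $\pi$-finite and Karoubian, so $h(\C^K)$ is equivalent to a finite category. Given a long string of composable morphisms, colour each pair of its vertices by the composite between them. Ramsey's theorem gives a monochromatic triangle, that is, a consecutive substring whose composite $\varepsilon$ is idempotent.

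If the string lies in $\I^K$, then so does $\varepsilon$. We may suppose that its object lies in $Y_x^K$. Represent $\varepsilon$ by a $1$-cell, and split a power of that $1$-cell through an object $\eta$. If $\eta$ lay in $Y_x^K$, then by Lemma \ref{rigid}$(ii)$ the value of this power at a point of $K$ would be a self-equivalence of $x$. This contradicts $\varepsilon\in\I^K$. So $\varepsilon$ factors through $\eta\in(Y')^K$.
\end{proof}

Under \eqref{star} we thus have $A=I\vee Q$, where $I=(\bB\I)_+$ and $Q=(\ul Y_x)_+$. The projection $A\to Q$ is a map of algebras. Indeed, $I\to A$ is a monomorphism through which both products $I\otimes A\to A$ and $A\otimes I\to A$ factor. So it is a subalgebra of the identity arrow of $A$ for the pushout-product of arrows, and passing to cofibres carries pushout-products to products. We obtain a cofibre sequence of $A$-bimodules
\begin{equation}\label{IAQ}
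I\longrightarrow A\longrightarrow Q .
\end{equation}
The algebra $Q$ is the summand of the unit supported on $Y_x$. Hence $Q$-modules are just objects supported on $Y_x$, and $\otimes_Q$ agrees with $\otimes$ on them.

For a left $A$-module $V$, put $V_0=V$ and $V_{j+1}=I\otimes_AV_j$. The map $I\to A$ gives maps $V_{j+1}\to V_j$. We call a module \emph{trivial over $Y'$} if its fibres over $Y'$ and over $(Y')^K$ are contractible.

\begin{lemma}\label{prozero}
Assume \eqref{star}, and let $U$ be a right $A$-module that is trivial over $Y'$. At both levels, the reduced homology of the fibres of the tower $\{U\otimes_AV_j\}$ is pro-zero in each degree.
\end{lemma}

\begin{proof}
Fix a level, and a point in that level of each of $\ul Z$ and $\ul Z'$. Taking reduced $\F_p$-chains turns $A$, $I$, $Q$, $U$, and $V_j$ into algebras and modules in local systems of connective complexes. We keep their names. Call a connective right $A$-module $L$ \emph{negligible} if all the towers $\{H_i(L\otimes_AV_j)\}_j$ are pro-zero. Negligible modules are closed under extensions. We show that every $L$ vanishing over $Y'$ is negligible.

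If $L$ is restricted from a $Q$-module, then $L\to L\otimes_AQ$ has an $A$-linear retraction. So $L\otimes_AI\to L$ is null. Hence all the transition maps $L\otimes_AI\otimes_AV_j\to L\otimes_AV_j$ are null, and $L$ is negligible.

If $L$ is concentrated in one degree and vanishes over $Y'$, it is a linear representation of $h\C$ or of $h(\C^K)$. By Lemma \ref{ideal}$(ii)$, the filtration $L\supseteq LI\supseteq LI^2\supseteq\cdots$ reaches zero. Its quotients are annihilated by $I$, so they are restricted from $Q$. Thus $L$ is negligible.

In general, $H_i(L\otimes_AV_j)=H_i(\tau_{\le i}L\otimes_AV_j)$, and $\tau_{\le i}L$ is a finite extension of modules of the last kind.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We use induction on the number of components of $Y$. The empty case is trivial. Choose $x$ as above, and let $A'$ be the algebra of $\C'$, which is good. Write $U|$, $|V$, and $|A$ for the restrictions to $Y'$ on the indicated side. By induction, the right $A$-module $U|\otimes_{A'}|A$ is good. Its action map to $U$ is an equivalence over $Y'$. The cofibre $\bar U$ is therefore good and trivial over $Y'$. In the cofibre sequence
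\begin{equation}\label{remove}
U|\otimes_{A'}|V\longrightarrow U\otimes_AV\longrightarrow\bar U\otimes_AV
\end{equation}
the first term is good, again by induction.

Suppose first that \eqref{star} fails. At level $u$, each fibre of $\bar U$ over $x$ is then a retract of a contractible space, so $\bar U$ is trivial at that level. Each term $\bar U\otimes A^{\otimes k}\otimes V$ of the bar construction is good, by Lemma \ref{calculus}$(ii)$, and is trivial at level $u$. Hence, after any base change to a $\pi$-finite space $W$, its level $f$ has the cohomology of $W^K$. Both properties pass to the realization, so $\bar U\otimes_AV$ is good. By \eqref{remove}, so is $U\otimes_AV$.

Now assume \eqref{star}, and consider the statement
\begin{center}
$S(d)$: \ for all $Z$, $Z'$ and all good modules $U$, $V$, the object $U\otimes_AV$ is $d$-good.
\end{center}
The statement $S(-1)$ is true. We assume $S(d)$ and prove $S(d+1)$ in three steps.

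\smallskip
\emph{Step 1: for good $U$ and $V$, the objects $U\otimes_AQ$ and $Q\otimes_AV$ are $(d+1)$-good.} The bimodule $I$ is good, since its underlying object is a retract of $A$. By $S(d)$, the first term of the cofibre sequence
\[
I\otimes_AV\to V\to Q\otimes_AV
\]
is $d$-good. The second is good, so Lemma \ref{calculus}$(i)$ applies. The argument for $U$ is symmetric. In particular, $Q\otimes_AI$ is $(d+1)$-good.

\smallskip
\emph{Step 2: for good $V$, every $Q\otimes_AV_j$ is $(d+1)$-good.} Let $\mu:Q\otimes_AQ\to Q$ be the multiplication. For any left module $L$, \eqref{IAQ} gives a cofibre sequence
\[
Q\otimes_AI\otimes_AL\longrightarrow Q\otimes_AL\overset{\sigma}\longrightarrow(Q\otimes_AQ)\otimes(Q\otimes_AL),
\]
in which $\sigma$ is a section of $\mu\otimes1$. The cofibre of a retraction is the suspension of the cofibre of its section. Hence
\[
\Sigma^2(Q\otimes_AI\otimes_AL)\simeq\cofib(\mu)\otimes(Q\otimes_AL).
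\]
For $L=A$, this says $\cofib(\mu)\simeq\Sigma^2(Q\otimes_AI)$. For $L=V_j$, it then gives
\[
\Sigma^2(Q\otimes_AV_{j+1})\simeq\Sigma^2\big((Q\otimes_AI)\otimes(Q\otimes_AV_j)\big).
\]
The claim follows by induction on $j$, from Step 1 and Lemma \ref{calculus}$(i)$ and $(ii)$.

\smallskip
\emph{Step 3: conclusion.} The successive cofibres of the tower $\{\bar U\otimes_AV_j\}$ are
\[
\bar U\otimes_AQ\otimes_AV_j\simeq(\bar U\otimes_AQ)\otimes(Q\otimes_AV_j).
\]
They are $(d+1)$-good by Steps 1 and 2. By Lemmas \ref{prozero} and \ref{calculus}$(iii)$, $\bar U\otimes_AV$ is $(d+1)$-good. By \eqref{remove}, so is $U\otimes_AV$.

\smallskip
Thus $S(d)$ holds for every $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We begin with part $(ii)$, which takes three stages.

\smallskip
\emph{Constant diagrams, for $K=K(\Z/p,m)$.} We show by induction on $n$ that $\bB\C$ is good. For $n=0$ this is Lemma \ref{descent}$(iii)$. Let $n\ge1$, and let $W\to Y\times Y$ be a map with $W$ $\pi$-finite. Then
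\[
A_W=\bB(\C_1\times_{Y\times Y}W)\sqcup\ul W .
\]
Here $\C_1\times_{Y\times Y}W$ is the total $(n-1)$-category of a $W$-indexed diagram of hom-objects of $\C$. It is $\pi$-finite and Karoubian by Lemma \ref{closure}. So $A$ is good, by induction. Let $U\in\M(\mathrm{pt},Y)$ and $V\in\M(Y,\mathrm{pt})$ both be $\ul Y_+$, with the actions coming from the fact that $\ul Y$ is terminal over $\ul Y$. They are good, and their bar construction is $k\mapsto(\bB\C_k)_+$. By Proposition \ref{key}, $(\bB\C)_+=U\otimes_AV$ is good, and hence so is $\bB\C$.

\smallskip
\emph{Arbitrary diagrams, for $K=K(\Z/p,m)$.} The total $n$-category $\D\to K$ is $\pi$-finite and Karoubian. So $\BB(\D^K)^\wedge\to\Map(K,\widehat{\BB\D})$ is an equivalence over the $p$-finite space $K^K$. Take fibres over the identity. By Lemma \ref{basechange}, the fibre on the left is $\BB(\C^{hK})^\wedge$. The fibre on the right is the limit over $K$ of the fibres of $\widehat{\BB\D}\to K$. By the same lemma, this is $(\widehat{\BB\C})^{hK}$.

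\smallskip
\emph{Arbitrary $K$.} If $K$ is $p$-finite and not contractible, its top homotopy group $\pi_m$ has a subgroup $\Z/p$ on which $\pi_1$ acts trivially. This gives a fibration $K\to K'$ with fibres $K_y\simeq K(\Z/p,m)$, where $K'$ is $p$-finite and smaller. A limit over $K$ is the limit over $y\in K'$ of the limits over $K_y$. The inner limits $\C^{hK_y}$ are $\pi$-finite and Karoubian by Lemma \ref{closure}. So the result follows by induction on the product of the orders of the homotopy groups of $K$. The last assertion of $(ii)$ follows from (P1).

\smallskip
To prove $(i)$, we approximate $\C$ by $\pi$-finite $n$-categories. For a space $X$, let $L_sX$ be the disjoint union, over the components $X'$ of $X$, of the $s$-th Postnikov sections of the $s$-th Bousfield--Kan stages $(\F_p)_sX'$. We use the following properties \cite[I.6, I.7, III.6]{BK}.
\begin{itemize}
\item[-] The bilinear pairing of free $\F_p$-modules makes $\{L_s\}$ a tower of lax symmetric monoidal functors under the identity.
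\item[-] The map $X\to L_sX$ is bijective on $\pi_0$.
\item[-] If $X$ is of finite type, then $L_sX$ is $p$-finite and $\colim_sH^*L_sX\cong H^*X$.
\end{itemize}
Applying $L_s$ to the mapping spaces of $n$-cells, by iterated change of enrichment \cite{GH}, gives a tower $\{\C^{(s)}\}$ under $\C$. By induction on $n$, the map $\C\to\C^{(s)}$ is bijective on equivalence classes of objects, and on equivalence classes of cells with given source and target. So $\C^{(s)}$ is $\pi$-finite and Karoubian.

We claim that $\colim_sH^*\C^{(s)}_\bk\cong H^*\C_\bk$ for all $\bk$. For $n=0$ this was just recalled. For $\bk=(k,\mathbf j)$, the space $\C_\bk$ is a finite disjoint union of homotopy orbit spaces
\[
\big(\C(x_0,x_1)_{\mathbf j}\times\cdots\times\C(x_{k-1},x_k)_{\mathbf j}\big)_{h(\Aut(x_0)\times\cdots\times\Aut(x_k))},
\]
and $\Aut(x)$ is a union of components of $\C(x,x)_{\mathbf0}$. The same description holds for $\C^{(s)}$. The claim follows by induction on $n$, from the K\"unneth formula and the bar construction. Here we use that filtered colimits commute with totalizations of complexes whose cohomology lies in degrees $\ge0$. The same fact then gives $\colim_sH^*\BB\C^{(s)}\cong H^*\BB\C$.

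By (P2), $\widehat{\C_\bk}$ and $\widehat{\BB\C}$ are the limits in $\PP$ of the completions of $\C^{(s)}_\bk$ and $\BB\C^{(s)}$. Part $(ii)$, applied to $\C^{(s)}$ and to the spaces $\C^{(s)}_\bk$, gives
\[
C^*\Map(K,\widehat{\BB\C^{(s)}})\simeq C^*\BB\big((\C^{(s)})^K\big)\simeq\lim_\bk C^*\Map(K,\widehat{\C^{(s)}_\bk}).
\]
Pass to the colimit over $s$, and interchange it with the totalization once more. By (P2), this proves $(i)$.

\smallskip
For $(iii)$, suppose that $K$ is not $p$-finite. Let $j$ be least such that a prime $q\ne p$ divides the order of $\pi_jK$. If $j=1$, a cover $K_0$ with fundamental group $\Z/q$ has $H^2(K_0;\F_q)\ne0$. If $j\ge2$, the universal cover $K_0$ has $H^j(K_0;\F_q)\neq0$, by the $q$-local Hurewicz theorem. In either case, pushing forward gives a local system $\mathcal L$ of finite $\F_q$-vector spaces on $K$ and a nonzero class in $H^i(K;\mathcal L)$ with $i\ge2$. This class defines a fibration over $K$ with fibre $K(\mathcal L,i-1)$ and no section. The limit of the corresponding diagram is empty. Its values are mod $p$ acyclic, so the limit of their completions is a point.
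\end{proof}

\begin{corollary}\label{smith}
Let $K$ be a connected $p$-finite space, and let $\C\to\C'$ be a map of $K$-indexed diagrams of $\pi$-finite Karoubian $n$-categories. If $\BB\C\to\BB\C'$ is a mod $p$ cohomology isomorphism, then so is $\BB(\C^{hK})\to\BB(\C'^{hK})$.
\end{corollary}

\begin{proof}
This follows from Theorem \ref{mainthm}$(ii)$ and (P2).
\end{proof}

Now let $\C$ be any diagram of small $n$-categories indexed by a connected $p$-finite space $K$, with total $n$-category $\D$. By Lemma \ref{closure}, the factorizations $\D\to\D_\alpha\to K$ with $\D_\alpha$ $\pi$-finite and Karoubian form a cofiltered system. We call the corresponding system of diagrams $\{\C_\alpha\}$ the \emph{profinite completion} of $\C$.

\begin{corollary}\label{arbitrary}
There is a canonical equivalence $(\widehat{\BB\C})^{hK}\simeq\lim_\alpha\BB(\C_\alpha^{hK})^\wedge$ in $\PP$. Hence $\BB(\C^{hK})^\wedge\to(\widehat{\BB\C})^{hK}$ is an equivalence if and only if
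\[
\colim_\alpha H^*\BB(\C_\alpha^{hK})\to H^*\BB(\C^{hK})
\]
is an isomorphism.
\end{corollary}

\begin{proof}
For a $p$-finite space $W$, we have $\colim\Map(\D_\alpha,W)\simeq\Map(\D,W)$. Since $\Map(\D,W)=\Map(\BB\D,W)$, this says that $\widehat{\BB\D}\simeq\lim\widehat{\BB\D_\alpha}$. By Lemma \ref{basechange}, $\widehat{\BB\C}\simeq\lim\widehat{\BB\C_\alpha}$ as $K$-indexed diagrams. Take limits over $K$ and apply Theorem \ref{mainthm}$(ii)$.
\end{proof}

\begin{remark}
Neither hypothesis on $\C$ can be dropped from Theorem \ref{mainthm}$(ii)$. An infinite contractible poset with a free action of $\Z/p$ has no fixed objects. For the other hypothesis, let $M$ be the group $\Z/p$ with a new identity adjoined. Then $\BB M\simeq\BB\Z/p$, so $\Map(\BB\Z/p,\BB M)$ has $p$ components, while there is only one monoid homomorphism $\Z/p\to M$.
\end{remark}

\section{Mapping spaces of compact monoids}\label{monoids}

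Let $M$ be a compact semialgebraic submonoid of an algebra of real matrices. Then $\pi_0M$ is a finite monoid. Each idempotent $c\in\pi_0M$ is a compact subsemigroup of $M$. By the structure of the minimal ideal of a compact semigroup \cite{HM}, $c$ contains an idempotent $e$ such that $ece$ is a group. Choose one such $e$ for each $c$.

Let $\C_M$ be the topological category with these idempotents as objects and with $\C_M(e,e')=e'Me$. The automorphism group $H_e$ of $e$ is a compact linear group. For a finite group $E$, the topological category $\Fun(E,\C_M)$ has as objects the homomorphisms $\rho:E\to H_e$. Its morphisms $\rho\to\rho'$ are the $m\in e'Me$ with $m\rho(g)=\rho'(g)m$ for all $g\in E$.

\begin{theorem}\label{compact}
For every elementary abelian $p$-group $E$,
\[
T_EH^*(\BB M)\cong H^*\BB\Fun(E,\C_M),\qquad
\Map(\BB E,(\BB M)^\wedge_p)\simeq\big(\BB\Fun(E,\C_M)\big)^\wedge_p .
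\]
In particular, if no $H_e$ contains an element of order $p$, then the inclusion of the constant maps $(\BB M)^\wedge_p\to\Map(\BB E,(\BB M)^\wedge_p)$ is an equivalence.
\end{theorem}

\begin{proof}
The space $e'Me$ is a retract of $M$, and its set of components is $[e']\,\pi_0M\,[e]$. So the homotopy category of $\C_M$ is the Karoubi envelope of $\pi_0M$, and $\C_M$ is a Karoubian $1$-category of finite type. Adjoin the object $1$ to $\C_M$. Every $e$ is a retract of $1$, and $1$ is equivalent to the chosen idempotent in its component. Adding retracts does not change classifying spaces, so $\BB\C_M\simeq\BB M$.

The identity component of $eMe$ is the group $ece$. Hence every morphism of $\C_M$ that is invertible up to homotopy is an isomorphism. For a topological category $\D$, let $N_k\D$ be the classifying space of the topological groupoid of strings of $k$ morphisms and isomorphisms between them. The realization of $N_\bullet\D$ is $\BB\D$. By what we just saw, $N_\bullet\C_M$ is the complete Segal space of $\C_M$.

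The space $N_k\C_M$ is a finite union of Borel constructions $X_{hG}$. Here $G$ is a product of groups $H_e$, and $X$ is a product of spaces $e'Me$. This $X$ is a compact semialgebraic $G$-set, hence a finite $G$-CW complex \cite{PS}. The corresponding part of $N_k\Fun(E,\C_M)$ is
\[
\bigsqcup_{(\rho)}(X^\rho)_{hC_G(\rho)},
\]
where $\rho$ runs over the conjugacy classes of homomorphisms $E\to G$. A theorem of Lannes says that evaluation identifies the cohomology of this space with $T_EH^*(X_{hG})$; see \cite{La,He}. By (P3), we get equivalences
\[
\big(N_k\Fun(E,\C_M)\big)^\wedge\simeq\Map(\BB E,\widehat{N_k\C_M}),
\]
natural in $k$. Take colimits and apply Theorem \ref{mainthm}$(i)$. This gives $(\BB\Fun(E,\C_M))^\wedge\simeq\Map(\BB E,\widehat{\BB M})$, and the two formulas follow from (P3) and (P1). Under the last hypothesis, $\Fun(E,\C_M)=\C_M$.
\end{proof}

\section{Crossed modules acting on bicategories}\label{crossed}

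A finite bicategory $\B$ is a $\pi$-finite $2$-category in our sense, and $\BB\B$ is the classifying space used in \cite{CHR}. It is Karoubian when its idempotent $2$-cells split and its $1$-cells $e$ with $ee\cong e$ split.

Every finite bicategory has a \emph{Karoubi envelope} $\B^\natural$. First replace each hom-category by its Karoubi envelope. Then take the retracts of the representables in the bicategory of homomorphisms $\B^{\mathrm{op}}\to\mathbf{Cat}$. A retract is determined up to equivalence by the class of its idempotent, and the new hom-categories are retracts of the old ones. So $\B^\natural$ is finite up to biequivalence. It is Karoubian by the first part of the proof of Lemma \ref{closure}. Both steps only add retracts, so $\BB\B\simeq\BB\B^\natural$.

Let $\mathcal X=(G,P,\partial)$ be a crossed module of groups, $\beta\mathcal X$ its $2$-groupoid, and $\BB\mathcal X$ its classifying space, as in \cite[\S5]{CHR}. An \emph{action} of $\mathcal X$ on a bicategory is a diagram indexed by $\BB\mathcal X$. For the trivial action on $\B$, the limit is the bicategory $\mathrm{Hom}(\beta\mathcal X,\B)$ of homomorphisms, pseudo-transformations, and modifications.

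\begin{theorem}\label{cm}
Suppose that $\mathrm{Ker}\,\partial$ and $\mathrm{Coker}\,\partial$ are finite $p$-groups.

$(i)$ For every finite bicategory $\B$,
\[
\Map(\BB\mathcal X,(\BB\B)^\wedge_p)\simeq\big(\BB\,\mathrm{Hom}(\beta\mathcal X,\B^\natural)\big)^\wedge_p .
\]

$(ii)$ If $\mathcal X$ acts on a finite Karoubian bicategory $\B$ and $\BB\B$ is mod $p$ acyclic, then so is the classifying space of the bicategory of homotopy fixed points.

$(iii)$ Let $\A\overset F\to\B\overset{F'}\leftarrow\A'$ be a diagram of finite bicategories, with $F$ lax and $F'$ oplax. Suppose that every $1$-cell $b_0\to b_1$ of $\B$ induces a homotopy equivalence $\BB(F\!\downarrow\!b_0)\to\BB(F\!\downarrow\!b_1)$. Then
\[
\Map\big(\BB\mathcal X,(\BB\A\times^{\mathrm h}_{\BB\B}\BB\A')^\wedge_p\big)\simeq\big(\BB\,\mathrm{Hom}(\beta\mathcal X,(F\!\downarrow\!F')^\natural)\big)^\wedge_p .
\]
\end{theorem}

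\begin{proof}
The space $\BB\mathcal X$ is connected, with $\pi_1=\mathrm{Coker}\,\partial$, $\pi_2=\mathrm{Ker}\,\partial$, and no other homotopy groups. So $(i)$ is a case of Theorem \ref{mainthm}$(ii)$, and $(ii)$ is Corollary \ref{smith} with $\C'=\mathrm{pt}$. Under the hypothesis of $(iii)$, the finite comma bicategory $F\!\downarrow\!F'$ has the homotopy-fibre product as its classifying space, by \cite[Theorem 3.1]{CHR}. Now apply $(i)$.
\end{proof}

\begin{example}
Let $\C$ be a finite category in which idempotents split, and let $z$ be a natural automorphism of $1_\C$ with $z^p=1$. This is an action of the crossed module $\Z/p\to1$, whose classifying space is $K=K(\Z/p,2)$. The limit is the full subcategory $\C^z$ of the objects $x$ with $z_x=1_x$. Therefore $(\BB\C^z)^\wedge_p\simeq((\BB\C)^\wedge_p)^{hK}$. In particular, $\BB\C^z$ is mod $p$ acyclic whenever $\BB\C$ is.
\end{example}

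\section{Appendix: Proofs of Lemmas \ref{exact}, \ref{closure}, and \ref{descent}$(iii)$}\label{appendix}

\subsection{Proof of Lemma \ref{exact}.}
Call a connected $p$-finite space $L$ \emph{atomic} if $\Map(L,-)$ preserves finite colimits in $\PP$. Products of atomic spaces are atomic, and so is the point. Every $\Map(L,-)$ preserves the initial object, so only pushouts need attention. By (P2), a square in $\PP$ is a pushout if and only if its square of cochains is a pullback.

Let $L=\BB\Z/p$, and let $X$ be the pushout of $X_1\leftarrow X_0\to X_2$. Let $W$ be the pushout of the three objects $\Map(L,X_i)$. Apply $T_{\Z/p}$ to the Mayer--Vietoris sequence of $X$. The result is exact, and evaluation maps it to the Mayer--Vietoris sequence of $W$. By (P3) and the five lemma, $W\simeq\Map(L,X)$.

Now let $K=K(\Z/p,m)$ with $m\ge2$, and assume that $L=K(\Z/p,m-1)$ is atomic. The space $K$ is the realization of the bar construction $k\mapsto L^k$. For $W$ $p$-finite, $\Map(K,W)=\Tot\Map(L^\bullet,W)$. This cosimplicial space is uniformly truncated, so its $\Tot$ tower is eventually constant. Each stage of the tower is a finite limit. By (P2),
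\[
C^*\Map(K,W)\simeq\colim_{[k]\in\Delta^{\mathrm{op}}}C^*\Map(L^k,W)
\]
as $E_\infty$-algebras. Sifted colimits of algebras are computed on underlying complexes, so this also holds as complexes. By passage to filtered colimits, it holds for all $W\in\PP$. Each term on the right turns pushouts into pullbacks, and colimits of complexes commute with pullbacks. Hence $K$ is atomic. \qed

\subsection{Proof of Lemma \ref{closure}.}
We first show that an $\infty$-category with $\pi$-finite mapping spaces is Karoubian if and only if it is idempotent complete in the sense of \cite[\S4.4.5]{HTT}. The telescope used below is classical; without finiteness the statement fails \cite{FH}.

Let $e:x\to x$ satisfy $ee\simeq e$. In presheaves, let $F$ be the colimit of $x\overset e\to x\overset e\to\cdots$. The canonical maps $x\to F$ are all homotopic to one map $i$, and $ie\simeq i$. The homotopy $ee\simeq e$ gives a map $s:F\to x$ with $si\simeq e$. Thus $(is)i\simeq i$.

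Evaluate at an object. We get a self-map $e$ of a $\pi$-finite space $W$, and $i$ is the map from $W$ to the telescope. It is surjective on $\pi_0$. Let $w$ be a point in the image of $e$, so that all the points $e^jw$ lie in one component. All positive powers of $e$ are homotopic. So the homomorphisms they induce on $\pi_k$, at points of that component, have images of one and the same finite order. The images of the groups $\pi_k(W,e^jw)$ in the colimit therefore form an increasing sequence of groups of that order, and so they coincide. Hence $i$ is surjective on $\pi_k$ at $w$.

It now follows from $(is)i\simeq i$ that $is$ is an equivalence. The maps $i$ and $s(is)^{-1}$ then split $e$ through $F$. If the $\infty$-category is idempotent complete, the retract $F$ of $x$ is representable, so $e$ splits. Conversely, every retract of a representable presheaf splits some $e$, and splittings in a homotopy category are unique. This proves the claim.

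Thus a $\pi$-finite $n$-category is Karoubian if and only if its underlying $\infty$-category is idempotent complete and its hom-objects are Karoubian. The operations in the lemma preserve $\pi$-finiteness, as one sees on the spaces $\C_\bk$. Idempotent complete $\infty$-categories are closed under limits, and the hom-objects of a limit are limits of hom-objects. This settles the case of limits, by induction on $n$.

Finally, let $\D\to W$ be a total $n$-category. The $\infty$-category indexing coherent idempotents is weakly contractible. So every coherent idempotent of $\D$ lies in a fibre, where it splits. Each hom-object of $\D$ is the total $(n-1)$-category of a diagram of hom-objects of fibres, indexed by a path space of $W$. Induction on $n$ completes the proof. \qed

\subsection{Proof of Lemma \ref{descent}$(iii)$.}
Since $K$ is connected, we may assume that $Y$ is connected. We use induction on the order of $G=\pi_1Y$.

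Suppose first that $G$ is a $p$-group. By Prasma and Schlank \cite{PrS}, there is a map $Z\to Y$, with $Z$ connected and $p$-finite, which induces the inclusion of a Sylow $p$-subgroup on each homotopy group. Its fibre is connected and $\pi$-finite, with homotopy groups of order prime to $p$. The cohomology of $K$ with local coefficients in such groups vanishes in positive degrees. By obstruction theory, the fibres of $Z^K\to Y^K$ are of the same kind. All these fibres are mod $p$ acyclic. So $X_Z\to X$ is a cohomology isomorphism at both levels, and $\delta(X)\simeq\delta(X_Z)$.

Suppose now that $G$ is not a $p$-group. We use a standard transfer argument from equivariant homotopy theory. For $H\le G$, let $Y_H\to Y$ be the associated cover. Extend $G/H\mapsto X_{Y_H}$ to a colimit-preserving functor $W\mapsto X[W]$ from $G$-spaces to $\T_{/X}$. At level $u$, the fibres of $X[W]\to X$ are copies of $W$. At level $f$, they are fixed point spaces $W^R$, where $R$ is the image of a homomorphism $\pi_1K\to G$ and hence a $p$-group. Both statements hold for orbits and are preserved by colimits.

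For a finite pointed $G$-complex $W$, let $\tilde\delta(W)$ be the fibre of $\delta(X[W])\to\delta(X[\mathrm{pt}])$. This functor turns cofibre sequences into fibre sequences, and $\tilde\delta(S^0)=\delta(X)$. By induction, $X_{Y_H}$ is $d$-good for $H\ne G$. So $H^i\tilde\delta(W)=0$ for $i\le d$ whenever the base point is the only $G$-fixed point of $W$.

Let $P$ be a Sylow $p$-subgroup of $G$, and let $V$ be the reduced real permutation representation on $G/P$. It contains the orbit $G/P$, and $V^G=0$. Collapsing onto small balls around that orbit and then projecting gives maps
\[
S^V\longrightarrow(G/P)_+\wedge S^V\longrightarrow S^V .
\]
On the fixed points of a $p$-subgroup $R$, the composite has degree $|(G/P)^R|$. This number is congruent to $[G:P]$ modulo $p$, so it is prime to $p$. The composite therefore induces cohomology isomorphisms at both levels of $X[S^V]$. Hence $\tilde\delta(S^V)$ is a retract of $\tilde\delta((G/P)_+\wedge S^V)$, and its cohomology vanishes in degrees $\le d$. The same vanishing holds for $\tilde\delta(S(V)_+)$, because the unit sphere $S(V)$ has no $G$-fixed points. The cofibre sequence $S(V)_+\to S^0\to S^V$ now shows that $X$ is $d$-good. \qed

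\begin{thebibliography}{99}

\bibitem{Ara} D. Ara, \emph{A Quillen Theorem B for strict $\infty$-categories}, J. Lond. Math. Soc. (2) \textbf{100} (2019), 470--497.

\bibitem{BaK} C. Barwick and D. M. Kan, \emph{A Quillen theorem $B_n$ for homotopy pullbacks}, arXiv:1101.4879.

\bibitem{BB} O. Ben-Bassat, \emph{On a conjecture of Fiedorowicz}, arXiv:2610.38760.

\bibitem{BCSY} S. Ben-Moshe, S. Carmeli, T. M. Schlank, and L. Yanovski, \emph{Descent and cyclotomic redshift for chromatically localized algebraic $K$-theory}, preprint, 2023.

\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BLO} C. Broto, R. Levi, and B. Oliver, \emph{The homotopy theory of fusion systems}, J. Amer. Math. Soc. \textbf{16} (2003), 779--856.

\bibitem{Ca} G. Carlsson, \emph{Equivariant stable homotopy and Sullivan's conjecture}, Invent. Math. \textbf{103} (1991), 497--525.

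\bibitem{CHR} A. M. Cegarra, B. A. Heredia, and J. Remedios, \emph{Bicategorical homotopy pullbacks}, arXiv preprint, April 2014.

\bibitem{CMNN} D. Clausen, A. Mathew, N. Naumann, and J. Noel, \emph{Descent and vanishing in chromatic algebraic $K$-theory via group actions on ring spectra}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

\bibitem{Do} E. Dotto, \emph{Finite homotopy limits of nerves of categories}, preprint, 2014.

\bibitem{DZ} W. G. Dwyer and A. Zabrodsky, \emph{Maps between classifying spaces}, Lecture Notes in Math. 1298, Springer, 1987, 106--119.

\bibitem{FH} P. Freyd and A. Heller, \emph{Splitting homotopy idempotents II}, J. Pure Appl. Algebra \textbf{89} (1993), 93--106.

\bibitem{GH} D. Gepner and R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. \textbf{279} (2015), 575--716.

\bibitem{GHe} D. Gepner and H. Heine, \emph{Colimits in oriented category theory}, arXiv:2608.02592.

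\bibitem{Ha15} R. Haugseng, \emph{Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. \textbf{15} (2015), 1931--1982.

\bibitem{Ha21} R. Haugseng, \emph{Segal spaces, spans, and semicategories}, Proc. Amer. Math. Soc. \textbf{149} (2021), 961--975.

\bibitem{He} H.-W. Henn, \emph{Commutative algebra of unstable $K$-modules, Lannes' $T$-functor and equivariant mod-$p$ cohomology}, J. Reine Angew. Math. \textbf{478} (1996), 189--215.

\bibitem{HM} K. H. Hofmann and P. S. Mostert, \emph{Elements of compact semigroups}, Merrill, 1966.

\bibitem{La} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES \textbf{75} (1992), 135--244.

\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

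\bibitem{DAG} J. Lurie, \emph{Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory}, 2011.

\bibitem{LuS} J. Lurie, \emph{The Sullivan conjecture}, MIT lecture notes, 2007.

\bibitem{Mi} H. Miller, \emph{The Sullivan conjecture on maps from classifying spaces}, Ann. of Math. (2) \textbf{120} (1984), 39--87.

\bibitem{Mo} F. Morel, \emph{Ensembles simpliciaux profinis et interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France \textbf{124} (1996), 347--373.

\bibitem{PS} D. H. Park and D. Y. Suh, \emph{Semialgebraic $G$ CW complex structure of semialgebraic $G$ spaces}, J. Korean Math. Soc. \textbf{35} (1998), 371--386.

\bibitem{PrS} M. Prasma and T. M. Schlank, \emph{Sylow theorems for $\infty$-groups}, Topology Appl. \textbf{222} (2017), 121--138.

\bibitem{St} R. E. Stong, \emph{Finite topological spaces}, Trans. Amer. Math. Soc. \textbf{123} (1966), 325--340.

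\bibitem{Th} R. W. Thomason, \emph{The homotopy limit problem}, Contemp. Math. \textbf{19} (1983), 407--419.

\end{thebibliography}

\end{document}
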